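\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Quasi-stationarity for spatial Feller diffusions]{Quasi-stationarity and the extinction threshold for spatial Feller diffusions with competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
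We study quasi-stationarity for generalized Feller diffusions in an unbounded habitat, the real line or $\Z^d$. The growth rate per individual at density $z$ is $\theta-g(z)$, with $g$ nondecreasing. The main example is the logistic one, which on the line is the KPP equation with branching noise.

Let $\theta_c$ be the threshold for survival. We prove that the population, seen up to translations, has a quasi-stationary distribution if and only if $\theta<\theta_c$. In this whole range the survival probability is asymptotic to a pure exponential, so the phase transition is sharp. The conditional laws converge exponentially fast in total variation, and the $Q$-process exists. When the one-site diffusion comes down from infinity, the quasi-stationary distribution is unique. We find its exact domain of attraction, which does not contain all initial laws.
\end{abstract}

\maketitle

\textit{Key words.} Quasi-stationary distribution, Yaglom limit, $Q$-process, logistic growth, KPP equation with noise, interacting Feller diffusions, sharp phase transition.

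\medskip
\textit{MSC 2020 subject.} Primary 60H15, 92D25; secondary 60J68, 60K35.

\section{\bf Introduction}

This work is about the long time behavior, before extinction, of a population whose individuals move, reproduce and compete for local resources. Without space, the model is the generalized Feller diffusion $dZ_t=\sqrt{Z_t}\,dB_t+h(Z_t)\,dt$. Cattiaux, Collet, Lambert, Mart\'inez, M\'el\'eard and San Mart\'in \cite{CCLMMS} proved, under growth conditions on $h$, that it has a Yaglom limit and a $Q$-process. They also showed that if $\int^\infty dz/(-h(z))<\infty$, then it comes down from infinity and a single quasi-stationary distribution attracts every initial law. We treat the same questions of existence, uniqueness and attraction in an unbounded habitat.

The habitat $S$ is either $\R$, with $A=\frac12\frac{d^2}{dx^2}$ (and $d=1$), or $\Z^d$, with $A$ the generator of an irreducible symmetric random walk with bounded jumps. We write $dx$ for Lebesgue or counting measure. Consider
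\begin{equation}\label{spde}
\partial_tZ=AZ+h(Z)+\sqrt Z\,\xi,\qquad h(z)=z\big(\theta-g(z)\big),\qquad Z_0=u,
\end{equation}
where $\xi$ is a white noise on $\R_+\times S$, $\theta\in\R$, and $g$ is the death rate due to competition. The state space $E$ consists of the nonnegative, continuous, integrable functions on $S$ that vanish at infinity, and $|u|=\int u\,dx$ is the total mass. We denote the law of $Z$ by $\PP_u$ or $\PP^\theta_u$, and its hitting time of the absorbing state $0$ by $T_0$.

In an unbounded habitat, competition no longer forces extinction. Set
$$
\theta_c=\inf\{\theta:\ \PP_u^\theta(T_0=\infty)>0\}\in[0,\infty],
$$
which does not depend on $u\ne0$. In the logistic case $g(z)=cz$ on the line, Mueller and Tribe \cite{MT} proved that $0<\theta_c<\infty$. For the transition on the lattice see \cite{Eth,HW}.

Since a surviving population is free to wander, we look at its \emph{shape} $[Z_t]$, that is, its class in the quotient $\Sigma$ of $E\setminus\{0\}$ by translations. This is a standard Borel space, as one sees by placing the lexicographically first maximum at the origin. A probability measure $\nu$ on $\Sigma$ is a \emph{quasi-stationary distribution} ({\it q.s.d.}) if
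$$
\PP_\nu([Z_t]\in\bullet\mid T_0>t)=\nu\qquad\text{for all }t\ge0 .
$$
It \emph{attracts} a law $\mu$ if $\PP_\mu([Z_t]\in\bullet\mid T_0>t)\to\nu$ in total variation. It is the \emph{Yaglom limit} if it attracts all Dirac masses. The \emph{$Q$-process} is the limit of $\PP_u(\bullet\mid T_0>t)$, as $t\to\infty$, on bounded time intervals.

The results of \cite{CCLMMS} have been extended to many finite-dimensional models, see \cite{CM,CV}. Less is known for infinite-dimensional diffusions. Liu, Ren, Song and Sun \cite{LRSS} treat subcritical superprocesses, which have no interaction. Adams \cite{Ad} treats equations with additive noise. Fan and Tough \cite{FT} obtain weak convergence to a unique {\it q.s.d.}\ for the Fisher--KPP equation with Wright--Fisher noise on the circle, using moment duality.

In unbounded habitats, the closest results concern the contact process. Its subcritical survival probability decays exponentially \cite{BG,Sw} (see \cite{CS} for other additive particle systems). Its shape has a Yaglom limit \cite{FKM,SS,AEGR}, which is its only {\it q.s.d.}\ \cite{AGR,GRT}. The proofs use a graphical representation and the countability of the set of shapes, and we have neither for \eqref{spde}. To our knowledge, the existence of a {\it q.s.d.}\ and the exponential decay of $\PP_u(T_0>t)$ for all $\theta<\theta_c$ have not appeared in the literature, even in the logistic case.

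In Section \ref{sec:comp} we construct the process and compare solutions under
\begin{quote}
{\bf Hypothesis (H1):} $g$ is continuous and nondecreasing, $g(0)=0$, and $z\mapsto zg(z)$ is $C^1$ with a derivative bounded by a polynomial.
\end{quote}
\emph{This hypothesis is in force throughout.} Our basic tool is that an increasing function of the population has a nonnegative integrand in its martingale representation (Lemma \ref{sign}). It replaces the graphical representation, and it needs neither duality nor pathwise uniqueness. In Section \ref{sec:sharp} we deduce a variance bound and the sharpness of the transition.

Section \ref{sec:spec} establishes a spectral gap on a weighted space. The reason for it is that a very large or very scattered population requires two families to survive, which is exponentially less likely than the survival of one. The Yaglom limit and the $Q$-process follow in Section \ref{sec:yaglom}. In Section \ref{sec:uniq} we find the domain of attraction and prove uniqueness under the integrability condition of \cite{CCLMMS}, which here reads
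\begin{quote}
{\bf Hypothesis (H2):} $\displaystyle\int^\infty\frac{dz}{z\,g(z)}<\infty$.
\end{quote}
Section \ref{sec:bio} discusses examples and assembles the proof of our main result.

\begin{theorem}\label{main}
Assume (H1).
\begin{enumerate}
\item[(i)] A {\it q.s.d.}\ exists if and only if $\theta<\theta_c$.
\item[(ii)] Let $\theta<\theta_c$. There are constants $\lambda,\varepsilon,C\in(0,\infty)$, a {\it q.s.d.}\ $\nu$, and a positive, increasing, translation invariant function $\eta$ on $E\setminus\{0\}$ with $\nu(\eta)=1$, such that for all $u\neq0$ and $t\ge1$,
\begin{equation}\label{tv}
\big\|e^{\lambda t}\,\PP_u([Z_t]\in\bullet,\,T_0>t)-\eta(u)\,\nu\big\|_{TV}\le Ce^{-\varepsilon t}\big(|u|+|u|^2\big).
\end{equation}
In particular $\PP_u(T_0>t)\sim\eta(u)e^{-\lambda t}$ and $\nu$ is the Yaglom limit. The $Q$-process exists, and the law of its shape converges exponentially fast to $\eta\,d\nu$.
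\item[(iii)] Let $\theta<\theta_c$ and assume (H2). Then $\nu$ is the only {\it q.s.d.} It attracts $\mu$ if and only if
$$
\Lambda_\mu(z)=\int(\eta\wedge z)\,d\mu
$$
varies slowly as $z\to\infty$. This holds whenever $\int|u|\,\mu(du)<\infty$, and it fails for some $\mu$.
\end{enumerate}
\end{theorem}

\section{\bf Spatial diffusion processes and their comparison}\label{sec:comp}

We write $\ip u\psi=\int u\psi\,dx$ and $\Pi_t=e^{tA}$. Populations with $k$ types are elements of $E^k$, regarded as functions on $S\times\{1,\dots,k\}$, with $A$ acting on the first variable. A Borel function $F$ is \emph{increasing} if $u\le v$ implies $F(u)\le F(v)$. The letters $c,C$ denote positive constants which may change from line to line.

\begin{definition}
Let $Z$ be a weakly continuous adapted process in $E^k$, on any filtered probability space, with $Z_0=u$. Let $b$ be a predictable field such that $I_t=\int_0^t\ip{Z_s}{b_s^2}ds<\infty$ a.s.\ for all $t$. We say that $Z$ \emph{has growth rate} $b$ if, for all test functions $\psi$ (of class $C_b^2$ on $\R$, bounded on $\Z^d$),
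$$
M_t(\psi)=\ip{Z_t}\psi-\ip u\psi-\int_0^t\ip{Z_s}{A\psi+b_s\psi}\,ds
$$
is a local martingale with bracket $\int_0^t\ip{Z_s}{\psi^2}ds$. A solution of \eqref{spde} is a process with growth rate $\theta-g(Z)$.
\end{definition}

The process with constant growth rate $\theta$ is the Dawson--Watanabe superprocess. We denote its law by $\B_u^\theta$, and drop $\theta$ when it is zero. We use the following classical facts, for which \cite{Per} is a general reference.

\begin{enumerate}
\item[(F1)] \emph{Moments.} Under $\B_u^\theta$, $Z$ stays in $E$ and $|Z|$ is a Feller diffusion. For $q\ge1$ and $s\le t$, the mean of $\int Z_s^q\,dx$ is at most $C|u|$, where $C$ depends on $q,t,\theta$ and a bound on $\|u\|_\infty$. (Each cumulant of $Z_s(x)$ is at most a constant times $\Pi_su(x)$.)

\item[(F2)] \emph{Clusters.} Under $\B_u^\theta$, $Z_t$ is the sum of the points of a Poisson process on $E\setminus\{0\}$ with intensity $R_t^\theta(u,\cdot)=\int u(x)R^\theta_t(x,\cdot)\,dx$. Here $R_t^\theta(x,\cdot)$ is the translate by $x$ of a finite measure $R_t^\theta$, and $\int\ip z\psi R_t^\theta(dz)=e^{\theta t}\Pi_t\psi(0)$. For $\theta=0$, the mass of $R_t$ is $2/t$, and
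\begin{gather*}
R_{s+t}(u,\cdot)=\int R_s(u,dz)\,\B_z(Z_t\in\cdot\,,\,Z_t\ne0),\\
\int e^{-a|z|}\,z\;R_s(u,dz)=(1+as/2)^{-2}\,\Pi_su\qquad(a\ge0).
\end{gather*}

\item[(F3)] \emph{Equivalence} \cite{EP91}. For $u,v\in E\setminus\{0\}$ and $s,t>0$, the laws $\B_u(Z_s\in\cdot)$ and $\B_v(Z_t\in\cdot)$ are equivalent.

\item[(F4)] \emph{Girsanov formula and representation} \cite{EP94}. Under $\B_u$, $M$ extends to a martingale measure, and every local martingale of the canonical filtration $(\F_t)$ is a stochastic integral against $M$. The same holds under a locally equivalent law, with $M$ compensated. If
$$
D_t(b)=\exp\Big(\int_0^t\!\!\int b\,dM-\tfrac12I_t\Big)
$$
is a martingale, then $Z$ has growth rate $b$ under $D_t(b)\cdot\B_u$. This is the case for bounded $b$. Conversely, by localization at the times when $I$ reaches $n$, the law of a process with a growth rate $b$ is locally absolutely continuous with respect to $\B_u$, and it is determined by $b$ if $b$ is a functional of the path.
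\end{enumerate}

With $k$ types, $\B_u$ is the law of $k$ independent copies, and (F4) remains true. The proof of the next lemma is given in the Appendix.

\begin{lemma}\label{sign}
Under $\B_u$, $u\in E^k$, let $(Y_s)_{s\le t}$ be a continuous semimartingale with martingale part $\int\!\!\int\varphi\,dM$. Suppose that for each $s$, $Y_s=H_s(Z_s)$ a.s., where $H_s$ is increasing and $|H_s(v)|\le C(1+|v|)$. Then a.s.\ $\varphi\ge0$, almost everywhere for $Z_s(x)\,dx\,ds$.
\end{lemma}

The integrand $\varphi$ is unchanged by an equivalent change of measure. So the lemma applies under all the laws that we now construct. In the logistic case, comparisons like the following are usually obtained by coupling, see \cite{MT,Kl}.

\begin{proposition}\label{comp}
(i) Let $\beta_1,\dots,\beta_k$ be Borel functions on $\R_+^k$, bounded above and of polynomial growth, and let $b_s(x,i)=\beta_i(Z_s^1(x),\dots,Z_s^k(x))$. Then $D(b)$ is a positive $\B_u$-martingale. On $\F_t$, each of the laws $\B_u$ and $D_t(b)\cdot\B_u$ has relative entropy at most $C|u|$ with respect to the other, where $C$ depends on $\beta$, $t$ and a bound on $\|u\|_\infty$.

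The choice $\beta_i(z)=\theta-g(z_i)$ defines the Markov family $(\PP_u)$ of $k$ independent solutions of \eqref{spde}. Let $(P_t)$ be its semigroup, and let $F\ge0$ be increasing.

(ii) The function $P_tF$ is increasing.

(iii) If $V$ has growth rate $b\le\theta-g(V)$ and $V_0=u$, then $\E F(V_t)\le P_tF(u)$.
\end{proposition}

\begin{proof}
\emph{Step 1: if $(\PP_u)$ is well defined and (ii) holds, then (iii) holds.} We may take $F$ bounded. Under $\PP_u$, the martingale $Y_s=P_{t-s}F(Z_s)$ has a representation $Y_0+\int\!\!\int\varphi\,dM$, and $\varphi\ge0$ by Lemma \ref{sign}. Choose simple integrands $\varphi^n$ with $\int_0^t\ip{Z_s}{(\varphi_s-\varphi_s^n)^2}ds\to0$ in probability. The law of $V$ is absolutely continuous with respect to $\PP_u$ on $\F_t$, so this convergence also holds along $V$. Passing to the limit along $V$, with the Cauchy--Schwarz inequality for the drift, we get
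$$
P_{t-s}F(V_s)=P_tF(u)+\int_0^s\!\!\int\varphi\,dM^V+\int_0^s\ip{V_r}{\varphi_r\,(b_r-\theta+g(V_r))}\,dr .
$$
This is a bounded local supermartingale, and (iii) follows. In particular (iii) holds when $g=0$, because (ii) then follows from (F2).

\emph{Step 2: proof of (i).} By (F1), the mean of $I_t$ under $\B_u$ is at most $C|u|$. Let $\sigma_n$ be the time when $I$ reaches $n$. By Novikov's criterion, $D(b\one_{[0,\sigma_n]})$ is a martingale. Under the law $\PP^n$ that it defines, the growth rate is bounded above uniformly in $n$. Step 1 with $g=0$, together with (F1), gives $\E^nI_{t\wedge\sigma_n}\le C|u|$. Hence the mean of $D_t(b)$ is at least $\PP^n(\sigma_n>t)\ge1-C|u|/n$, and $D(b)$ is a martingale. The two entropies are one half of the means of $I_t$ under the two laws, which we have just bounded. The Markov property holds because $D(b)$ is a multiplicative functional.

\emph{Step 3: proof of (ii).} It is enough to couple each type separately. Start two types from $u$ and $v$, and apply (i) with
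$$
\beta_1=\theta-g(z_1),\qquad\beta_2=\frac{h(z_1+z_2)-h(z_1)}{z_2}\le\theta ,
$$
where $\beta_2=\theta$ if $z_2=0$. Then $Z^1\le Z^1+Z^2$ are solutions of \eqref{spde} started from $u$ and $u+v$.
\end{proof}

From now on $\PP_u$ and $P_t$ refer to one type.

\begin{corollary}\label{cor}
Let $F\ge0$ be increasing on $E$.
\begin{enumerate}
\item[(a)] $P_tF(u)$ increases with $\theta$, and is at most the mean of $F(Z_t)$ under $\B_u^\theta$.
\item[(b)] $P_tF(u^1+\dots+u^k)\le\E F(Z_t^1+\dots+Z_t^k)$, where the $Z^i$ are independent with laws $\PP_{u^i}$. In particular $P_tF$ is subadditive if $F$ is.
\item[(c)] If $F$ is subadditive and $F(0)=0$, then $P_1F(u)\le\int F(z)\,R_1^\theta(u,dz)$.
\item[(d)] Bounded increasing functions of $Z_t$ are nonnegatively correlated under $\PP_u$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is a case of (iii). For (b), take $\beta_i=\theta-g(z_1+\dots+z_k)\le\theta-g(z_i)$. The sum of the types solves \eqref{spde}, and (iii) applies. Part (c) follows from (a) and (F2). In (d) the covariance is $\E_u\int_0^t\ip{Z_s}{\varphi_s\varphi_s'}ds$, and both integrands are nonnegative by Lemma \ref{sign}.
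\end{proof}

We identify functions on $\Sigma$ with translation invariant functions on $E$ that vanish at $0$. Then $P_t$ becomes a sub-Markovian kernel on $\Sigma$. Fix $u_*\neq0$ and let $\rho=\B_{u_*}([Z_1]\in\cdot\mid Z_1\ne0)$. By (F3) and Proposition \ref{comp}(i), on $\Sigma$,
\begin{equation}\label{equiv}
P_t(u,\cdot)\text{ is equivalent to }\rho\text{ for all }u\ne0,\ t>0,\qquad\text{and}\quad R_1^\theta\ll\rho .
\end{equation}
For the last assertion, restrict $\B^\theta_u$ to the event that there is exactly one cluster. By \eqref{equiv}, the possibility of survival does not depend on $u\ne0$.

\section{\bf The decay rate and the extinction threshold}\label{sec:sharp}

For bounded Borel $\psi\ge0$ let $F_\psi(u)=\ip u\psi$. Set
$$
G_t(u)=\E_u|Z_t|,\qquad p_t(u)=\PP_u(T_0>t),\qquad m(t)=\sup_{u\ne0}\frac{G_t(u)}{|u|}\le e^{\theta t}.
$$
The function $m$ is submultiplicative, so we may define
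$$
\lambda=\lambda(\theta)=-\lim_{t\to\infty}\frac{\log m(t)}t=-\inf_{t>0}\frac{\log m(t)}t\in(-\infty,\infty].
$$
Corollary \ref{cor}(c) gives $p_1(u)\le C|u|$. Hence
\begin{equation}\label{pm}
p_t(u)\le C\,m(t-1)\,|u|,\qquad t\ge1 .
\end{equation}

We first bound the effect of a change of $\theta$ on the mean.

\begin{lemma}\label{thin}
For $\delta>0$, $\ \E_u^{\theta+\delta}\ip{Z_t}\psi\le e^{\delta t}\,\E_u^\theta\ip{Z_t}\psi$. In particular $\lambda(\theta+\delta)\ge\lambda(\theta)-\delta$.
\end{lemma}

\begin{proof}
Take a critical superprocess in which all individuals are initially unmarked, and acquire a heritable mark at rate $\delta$. The whole population $Z$ has law $\B_u$, and its unmarked part $V\le Z$ has law $\B_u^{-\delta}$. A change of measure by a density $D_t(b)$, computed from $Z$, adds $b$ to the growth rates of both $Z$ and $V$. We claim that
\begin{equation}\label{cond}
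\E\big[\ip{V_t}\psi\mid Z_s,\,s\le t\big]=e^{-\delta t}\ip{Z_t}\psi .
\end{equation}
Let $\Xi=\exp(-\sum_j\ip{Z_{t_j}}{f_j})$, with finitely many times $t_j\le t$ and test functions $f_j\ge0$. By the log-Laplace equation and It\^o's formula, $\Xi/\E\Xi=D_t(-w)$ for a bounded deterministic function $w$ of time and space. Under this density, $Z$ and $V$ have growth rates $-w$ and $-w-\delta$. By the Feynman--Kac formula, their means differ by the factor $e^{-\delta t}$. A monotone class argument gives \eqref{cond}.

Now use the density $D_t(\theta+\delta-g(Z))$. It is a functional of $Z$, so \eqref{cond} is preserved. Under it $Z$ has law $\PP_u^{\theta+\delta}$, and $V$ has growth rate $\theta-g(Z)\le\theta-g(V)$. Proposition \ref{comp}(iii) completes the proof.
\end{proof}

\begin{proposition}\label{two}
Let $L$ be a nonincreasing $C^1$ function on $[0,t]$ such that $P_sF_\psi(v)\le L(s)|v|$ for all $s\le t$ and $v\in E$. Then
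\begin{equation}\label{var}
\Var_u\ip{Z_t}\psi\le\E_u\ip{Z_t}\psi\int_0^tL(s)\,ds .
\end{equation}
Moreover, with $m^*(t)=\sup_{s\le t}m(s)$ and $G_t$ both computed at $\theta$, for all $\delta>0$,
\begin{equation}\label{exp}
\PP_u^{\theta+\delta}(T_0\le t)\le\exp\big(-2\delta\,G_t(u)/m^*(t)\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $Y_s=P_{t-s}F_\psi(Z_s)=Y_0+\int\!\!\int\varphi\,dM$ under $\PP_u^\theta$. The function $P_sF_\psi$ is increasing and subadditive, so $v\mapsto L(s)|v|-P_sF_\psi(v)$ is increasing too. Lemma \ref{sign}, applied to $Y_s$ and to $L(t-s)|Z_s|-Y_s$, gives
\begin{equation}\label{phi}
0\le\varphi_s\le L(t-s).
\end{equation}

On $\F_r$, the density of $\PP_v^{\theta+\delta}$ with respect to $\PP_v^\theta$ is
$$
\exp\Big(\delta M_r(1)-\frac{\delta^2}2\int_0^r|Z_s|\,ds\Big)\ge1+\delta M_r(1)-\frac{\delta^2}2\int_0^r|Z_s|\,ds .
$$
Inserting this in Lemma \ref{thin} and letting $\delta\downarrow0$, we find $\E_v[\ip{Z_r}\psi M_r(1)]\le r\,\E_v\ip{Z_r}\psi$. By the Markov property at time $t-r$,
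$$
\int_{t-r}^t\E_u\ip{Z_s}{\varphi_s}\,ds=\E_u\big[Y_t\,(M_t(1)-M_{t-r}(1))\big]\le rY_0,\qquad r\le t.
$$
Since $L$ is a positive mixture of indicators of intervals $[0,r]$, this and \eqref{phi} yield
$$
\Var_uY_t=\E_u\int_0^t\ip{Z_s}{\varphi_s^2}ds\le\int_0^tL(t-s)\,\E_u\ip{Z_s}{\varphi_s}\,ds\le Y_0\int_0^tL(s)\,ds .
$$

For \eqref{exp}, take $\psi=1$, $L\equiv m^*(t)$ and $a=2\delta/L$. Under $\PP_u^{\theta+\delta}$ the process $Y$ has drift $\delta\ip{Z_s}{\varphi_s}$. So the drift of $e^{-aY}$ is
$$
a\,e^{-aY_s}\big\langle Z_s,\ \varphi_s\,(a\varphi_s/2-\delta)\big\rangle\le0 .
$$
Thus $e^{-aY}$ is a bounded supermartingale. Finally $Y_0=G_t(u)$, and $Y_t=0$ on $\{T_0\le t\}$.
\end{proof}

The idea of exponentiating a harmonic function, to obtain survival at a slightly larger parameter, is taken from Swart's proof for the contact process \cite{Sw}.

\begin{theorem}\label{sharp}
We have $\lambda(\theta)>0$ if and only if $\theta<\theta_c$. If $\theta\ge\theta_c$, there is no {\it q.s.d.}
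\end{theorem}

\begin{proof}
Suppose $\lambda(\theta)>0$. By Lemma \ref{thin} and \eqref{pm}, extinction is certain at $\theta+\delta$ for $0<\delta<\lambda(\theta)$. By Corollary \ref{cor}(a), $\theta<\theta_c$.

Suppose now $\lambda(\theta)\le0$, so that $m\ge1$. Whether or not $m$ is bounded, there are times $t_n\to\infty$ and $c>0$ with $m(t_n)\ge c\,m^*(t_n)$. The functions $f_n=G_{t_n-1}/m^*(t_n)$ are increasing, subadditive and translation invariant, and $f_n(v)\le|v|$. By Corollary \ref{cor}(c),
$$
c\le\sup_{v\neq0}\frac{P_1f_n(v)}{|v|}\le\int f_n\,dR_1^\theta .
$$
Let $u\ne0$. If $P_1f_n(u)$ tended to $0$ along a subsequence, then by \eqref{equiv} a further subsequence of $(f_n)$ would tend to $0$ $R_1^\theta$-a.e. Dominated convergence would contradict the last display. Therefore
$$
a(u):=\liminf_n P_1f_n(u)=\liminf_n\frac{G_{t_n}(u)}{m^*(t_n)}>0 .
$$
By \eqref{exp},
\begin{equation}\label{mf}
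\PP_u^{\theta+\delta}(T_0=\infty)\ge1-e^{-2\delta a(u)}>0\qquad\text{for all }\delta>0,
\end{equation}
so $\theta\ge\theta_c$.

In the same case, \eqref{var} and the Cauchy--Schwarz inequality give $p_t\ge G_t/(G_t+t\,m^*(t))$. Hence $\liminf_nt_np_{t_n}(u)\ge a(u)$. By Fatou's lemma, $\liminf_nt_n\PP_\mu(T_0>t_n)>0$ for every law $\mu$ on $\Sigma$. But a {\it q.s.d.}\ $\pi$ satisfies $\PP_\pi(T_0>t)=e^{-\alpha t}$, with $\alpha>0$ because $p_1<1$. So there is none.
\end{proof}

\begin{remark}
When $\theta_c<\infty$, the proof gives two bounds near the threshold. Below it, $\lambda(\theta)\le\theta_c-\theta$. Above it, by \eqref{mf} at $\theta_c$, the survival probability is at least of order $\theta-\theta_c$. \hfill$\diamondsuit$
\end{remark}

\section{\bf Spectral theory of the killed semigroup}\label{sec:spec}

In this section and the next two, $\theta<\theta_c$. Let $W(u)=|u|+|u|^2$, and let $\mathcal X$ be the Banach space of complex Borel functions on $\Sigma$ with $\|f\|=\sup|f|/W<\infty$. By Corollary \ref{cor}(a), the operator norm $\|P_t\|$ is locally bounded in $t$. Also $m(t)\le\|P_t\|$, since
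$$
G_t(u)\le nG_t(u/n)\le\|P_t\|\,nW(u/n)\longrightarrow\|P_t\|\,|u| .
$$
By \eqref{equiv}, $P_1(u,dv)=k(u,v)\rho(dv)$ with $k>0$ jointly measurable. For $a\ge1$ set
$$
\Phi(u)=|u|+\|u\|_\infty+\inf_{x\in S}\int\|y-x\|\,u(y)\,dy,\qquad K_a=\{|u|\ge1/a,\ \Phi(u)\le a\}.
$$
The function $\Phi$ is increasing and translation invariant. Below, indicators stand for multiplication operators.

\begin{lemma}\label{out}
There is $C$ such that for all $t\ge1$,
$$
\limsup_{a\to\infty}\|P_t\one_{K_a^c}\|\le C\,m(t-1)\,\|P_t\| .
$$
\end{lemma}

\begin{proof}
The states of mass less than $1/a$ contribute at most $2p_t(u)/a$ to $P_t(W\one_{K_a^c})(u)$. By \eqref{pm} this is negligible. It remains to bound $P_tW_a$, where $W_a=W\one_{\{\Phi>a\}}$ is increasing.

First let $v$ be supported in a ball of radius $1$, with $|v|\le1$. Let $c_t$ be the mass of $R_t^\theta$, and let $z_1,z_2,\dots$ be independent with law $R_t^\theta/c_t$. Under $\B_v^\theta$, $Z_t$ is a sum of $N$ translates of the $z_j$ by points of the ball, with $N$ Poisson of mean $c_t|v|$. Then $\Phi(Z_t)\le\sum_{j\le N}\Phi'(z_j)$, where $\Phi'(z)=\|z\|_\infty+\int(2+\|y\|)z(y)dy$ is a.s.\ finite. Corollary \ref{cor}(a) gives $P_tW_a(v)\le\epsilon_t(a)|v|$, with
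$$
\epsilon_t(a)=\sum_{n\ge1}\frac{c_t^n}{n!}\,\E\Big[W(z_1+\dots+z_n)\,;\ \sum_{j\le n}\Phi'(z_j)>a\Big].
$$
By dominated convergence, $\epsilon_t(a)\to0$ as $a\to\infty$.

Now split any $u$ as $u^0+\dots+u^n$. We take all $|u^i|\le1$, with $|u^0|$ arbitrarily small and each other $u^i$ supported in a ball of radius $1$. For any states $v^i$,
$$
W_a\Big(\sum_iv^i\Big)\le\sum_iW_a(v^i)+\sum_{i\ne j}\Big(W(v^i)\one_{\{v^j\ne0\}}+|v^i|\,|v^j|\Big).
$$
Indeed, the first sum suffices if at most one $v^i$ is nonzero, and the second suffices otherwise. By Corollary \ref{cor}(b) and \eqref{pm},
$$
P_tW_a(u)\le2\|P_t\|\,|u^0|+\epsilon_t(a)|u|+\big(C\|P_t\|\,m(t-1)+m(t)^2\big)|u|^2 .
$$
Let $|u^0|\to0$, and note that $m(t)^2\le e^\theta m(t-1)\|P_t\|$.
\end{proof}

\begin{lemma}\label{in}
Fix $a$, and let $U_N$ be the operator with kernel $\one_{K_a}(u)\,k(u,v)\one_{\{k(u,v)\le N\}}\,\rho(dv)$. Then $\|\one_{K_a}P_1-U_N\|\to0$ as $N\to\infty$.
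\end{lemma}

\begin{proof}
Translate each $u\in K_a$ so that $\int\|y\|u(y)dy\le a$. For $0<s<1$, the functions $\Pi_su$ then form a relatively compact subset of $L^1(dx)$. In (F2), keep only the event that $Z_{1-s}$ consists of one cluster. This gives
$$
R_1(u,\cdot)\ge\int R_s(u,dz)\,e^{-2|z|/(1-s)}R_{1-s}(z,\cdot)=(1-s)^2R_{1-s}(\Pi_su,\cdot).
$$
The masses of the two sides differ by $2s|u|\le2sa$. Since $s$ is arbitrary, the family $\{R_1(u,\cdot)\}_{u\in K_a}$ is totally bounded in total variation. So is the family of compound Poisson laws $\B_u(Z_1\in\cdot)$. On $\Sigma$ each of these laws is absolutely continuous with respect to $\rho$, and therefore they are uniformly so.

By Proposition \ref{comp}(i), the entropy of $\PP_u$ with respect to $\B_u$ on $\F_1$ is bounded on $K_a$. So $\PP_u(B)\le C/\log(1/\B_u(B))$ for $B\in\F_1$. Hence the measures $P_1(u,\cdot)$, $u\in K_a$, are uniformly absolutely continuous too. As $\rho(k(u,\cdot)>N)\le1/N$, we obtain
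$$
\sup_{u\in K_a}P_1\big(u,\{k(u,\cdot)>N\}\big)\to0 .
$$
On $K_a$ the function $P_1(W^2)$ is bounded and $W\ge1/a$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

We now combine the two lemmas. For the use of weak compactness to bound essential spectral radii of Markov kernels, compare \cite{Wu}.

\begin{theorem}\label{gap}
We have $\lambda<\infty$. There are a probability measure $\nu$ on $\Sigma$ with $\nu(W)<\infty$, a positive function $\eta\in\mathcal X$ with $\nu(\eta)=1$, and $\varepsilon>0$, such that $P_t\eta=e^{-\lambda t}\eta$, $\nu P_t=e^{-\lambda t}\nu$, and
\begin{equation}\label{sg}
\|e^{\lambda t}P_tf-\nu(f)\,\eta\|\le Ce^{-\varepsilon t}\|f\|,\qquad f\in\mathcal X,\ t\ge0 .
\end{equation}
Moreover $m(t)\le Ce^{-\lambda t}$, $\eta$ is increasing, and $\eta(u)\le C|u|$.
\end{theorem}

\begin{proof}
Let $r$ be the spectral radius of $P_1$.

\emph{Step 1: $r>0$.} The kernel $1\wedge k(u,v)\wedge k(v,u)$ defines a self-adjoint operator $J$ on $L^2(\rho)$. With $f=W\wedge1$ we have $Jf\ne0$. By the spectral theorem, $\rho(f\,J^{2n}f)$ decays at most exponentially. It is bounded above by $\|P_{2n}\|\rho(W)$, so $r>0$.

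\emph{Step 2: quasi-compactness.} Write
$$
P_{n+1}=U+V,\qquad U=P_nU_N,\qquad V=P_n\one_{K_a^c}P_1+P_n(\one_{K_a}P_1-U_N).
$$
By Theorem \ref{sharp}, $(m(n-1)\|P_n\|)^{1/n}\to e^{-\lambda}r<r$. Using Lemmas \ref{out} and \ref{in}, choose $n$, then $a$, then $N$, so that $\|V\|<r^{n+1}$. Both $U$ and $V$ are positive kernels, and $\|Uf\|\le C\rho(|f|)$. Since $\rho(W^2)<\infty$, $U$ factors through $L^2(\rho)$ and is weakly compact.

The space $\mathcal X$ is isometric to the space of continuous functions on a compact set. On such a space, a product of two weakly compact operators is compact \cite[VI.7]{DS}. Thus $(U+V)^j$ differs from $V^j+\sum_{i<j}V^iUV^{j-1-i}$ by a compact operator. So the essential spectral radius of $P_{n+1}$ is at most $\|V\|$, and that of $P_1$ is less than $r$.

\emph{Step 3: eigenvectors.} The spectral radius of a positive operator belongs to its spectrum \cite[V.4]{Sch}. By Step 2, $r$ is a pole of the resolvent. The leading Laurent coefficient is a nonzero positive operator. It provides a nonzero $\eta\ge0$ and a nonzero positive functional $\nu$ with $P_1\eta=r\eta$ and $\nu P_1=r\nu$. We have
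$$
\nu=\sum_{j\ge0}r^{-(n+1)(j+1)}\,\nu UV^j ,
$$
with convergence in norm. If $f_i\in\mathcal X$ and $f_i\downarrow0$ pointwise, then $\rho(V^jf_i)\to0$ for each $j$, so $\nu(f_i)\to0$. Hence $\nu$ is a measure with $\nu(W)<\infty$. It is finite because $r\nu(1)=\nu(p_1)\le C\nu(W)$. As $k>0$, $\nu$ is equivalent to $\rho$ and $\eta>0$ everywhere. We normalize by $\nu(1)=\nu(\eta)=1$.

\emph{Step 4: the gap.} Let $P_1f=\zeta rf$ with $|\zeta|=1$ and $f\neq0$. Then $P_1|f|\ge|P_1f|=r|f|$. Integration against $\nu$ shows that equality holds at some $u$. So $f$ has a constant argument $\rho$-a.e. It is not $\rho$-negligible, since $P_1f\ne0$. Thus $\nu(f)\ne0$, which forces $\zeta=1$ and shows that the eigenspace is one-dimensional. The equation $(P_1-r)f=\eta$ has no solution, because $\nu(\eta)\ne0$. So $r$ is algebraically simple, and by Step 2 the rest of the spectrum lies in a smaller disc.

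The operators $P_s$ commute with the spectral projection $f\mapsto\nu(f)\eta$. They multiply $\eta$ and $\nu$ by a positive factor, which is multiplicative and locally bounded in $s$, hence equal to $r^s$. This proves \eqref{sg} with $r^{-t}$ in place of $e^{\lambda t}$. In particular $m(t)\le\|P_t\|\le Cr^t$ and $r^{-t}G_t\to\nu(|\cdot|)\,\eta$. Therefore $r=e^{-\lambda}$, and the last assertions follow.
\end{proof}

\section{\bf Yaglom limit and the $Q$-process}\label{sec:yaglom}

\begin{theorem}\label{yaglom}
The measure $\nu$ is a {\it q.s.d.}\ and \eqref{tv} holds. For $u\ne0$ and $B\in\F_s$,
$$
\lim_{t\to\infty}\PP_u(B\mid T_0>t)=\Q_u(B):=\frac{e^{\lambda s}}{\eta(u)}\,\E_u\big[\one_B\,\eta(Z_s)\big].
$$
Moreover $\|\Q_u([Z_s]\in\bullet)-\eta\,d\nu\|_{TV}\le Ce^{-\varepsilon s}W(u)/\eta(u)$.
\end{theorem}

\begin{proof}
The relation $\nu P_t=e^{-\lambda t}\nu$ says that $\nu$ is a {\it q.s.d.} If $|f|\le1$ on $\Sigma$, then $|P_1f|\le p_1\le CW$. So \eqref{sg}, applied to $P_1f$ at time $t-1$, gives \eqref{tv}. Next,
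$$
\PP_u(B\mid T_0>t)=\E_u[\one_B\,p_{t-s}(Z_s)]/p_t(u).
$$
We pass to the limit using \eqref{tv} and $\E_uW(Z_s)<\infty$. The last bound is \eqref{sg} applied to $\eta f$ with $|f|\le1$.
\end{proof}

\section{\bf Domain of attraction and uniqueness of the {\it q.s.d.}}\label{sec:uniq}

We now assume (H2) as well. Its effect is that the density comes down from infinity at each place.

\begin{lemma}\label{local}
There is $C$ such that, for all $u\in E$ and $t\ge1$,
\begin{align}
\E_u\ip{Z_t}\psi&\le Ce^{-\lambda t}\textstyle\int\psi\,dx&&(\psi\ge0),\label{dens}\\
\Var_u\ip{Z_t}\psi&\le C\,\E_u\ip{Z_t}\psi&&(0\le\psi\le1),\label{var2}\\
\E_u\textstyle\int Z_t^2\,dx&\le C\,G_t(u).\label{l2}
\end{align}
\end{lemma}

\begin{proof}
The function $\Gamma(z)=\int_0^zg$ is convex, and $\frac z2g(\frac z2)\le\Gamma(z)\le zg(z)$. By (H2), $\Gamma(z)/z\to\infty$ and $\int^\infty dz/\Gamma(z)<\infty$. Let $\psi\ge0$ be a test function with integral $1$, and let $y(s)=\E_u\ip{Z_s}{\Pi_{1-s}\psi}$. By Jensen's inequality,
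$$
y'(s)=\E_u\ip{h(Z_s)}{\Pi_{1-s}\psi}\le\theta y(s)-\Gamma(y(s)).
$$
So $y(1)$ is bounded independently of $y(0)$. With the Markov property, this proves \eqref{dens} for $1\le t\le2$. For $t\ge2$, Corollary \ref{cor}(c) gives $P_{t-1}F_\psi(v)\le\ip v\kappa$, where $\kappa(x)=\int P_{t-2}F_\psi(z)R_1^\theta(x,dz)$. By translation invariance,
$$
\int\kappa\,dx=\int\psi\,dx\int G_{t-2}\,dR_1^\theta\le e^\theta m(t-2)\int\psi\,dx .
$$
Applying the bound at time $1$ to $\kappa$ proves \eqref{dens}.

The bound \eqref{var2} is \eqref{var} with $L(s)=Ce^{-\lambda s}$. It also holds for all bounded $\psi\ge0$ with $\int\psi\,dx=1$. On $\Z^d$ there is nothing to add. On $\R$, $P_sF_\psi(v)$ is at most $C(\|\psi\|_\infty\wedge s^{-1/2})|v|$ for $s\le1$, hence at most $CG_{s-1}(v)$ for $s\ge1$. So we may take $L(s)=C(s+s_0)^{-1/2}e^{-\lambda s/2}$, with $s_0=(1\vee\|\psi\|_\infty)^{-2}$, and the integral of $L$ is bounded independently of $\psi$.

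With \eqref{dens}, we get $\E_u\ip{Z_t}\psi^2\le C\,\E_u\ip{Z_t}\psi$ for such $\psi$. Integrate over all translates of $\psi$, and let $\psi$ tend to a Dirac mass. Fatou's lemma gives \eqref{l2}.
\end{proof}

To handle arbitrary initial laws, we need an estimate whose error involves $\eta$ instead of $W$. It rests on a lower bound for $\eta$.

\begin{lemma}\label{lower}
There is $c>0$ such that $P_t\eta(u)\ge c\,G_t(u)$ whenever $t\ge1$ and $G_t(u)\le1$.
\end{lemma}

\begin{proof}
We first show that for each $a>0$ there is $c_a>0$ with
\begin{equation}\label{etalow}
\eta(v)\ge c_a\,\big(1\wedge|v\wedge a|\big),\qquad v\in E.
\end{equation}
As $\eta$ is increasing, we may assume $v\le a$ and $0<|v|\le1$. Choose $c_0>0$ with $R_1(\eta\ge c_0)\ge1$. Let $b$ and $p$ be the probabilities of $\{\eta(Z_1)\ge c_0\}$ under $\B_v$ and $\PP_v$. The event of a single cluster shows that $b\ge e^{-2}|v|$. The entropy bound of Proposition \ref{comp}(i) gives
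$$
C|v|\ge b\log\frac bp+(1-b)\log\frac{1-b}{1-p}\ge b\log\frac bp-b .
$$
So $p\ge c|v|$, and $\eta(v)=e^\lambda P_1\eta(v)\ge c_0p$ proves \eqref{etalow}.

Let $X=|Z_t\wedge a|\ge|Z_t|-a^{-1}\int Z_t^2dx$. By \eqref{l2}, we can fix $a$ so that $\E_uX\ge G_t(u)/2$. By \eqref{var2}, $\E_uX^2\le CG_t(u)$. The Cauchy--Schwarz inequality gives
$$
\E_u[1\wedge X]\ge\frac{(\E_uX)^2}{\E_u[X(1+X)]}\ge c\,G_t(u),
$$
and we conclude with \eqref{etalow}.
\end{proof}

\begin{proposition}\label{unif}
Let $y_t(u)=1\wedge\eta(u)e^{-\lambda t}$ and $\gamma=\varepsilon/\lambda$. For all $u\ne0$ and $t\ge2$, as measures on $\Sigma$,
$$
\|P_t(u,\cdot)-y_t(u)\,\nu\|_{TV}\le C\,y_t(u)\big(y_t(u)^\gamma+e^{-\varepsilon t}\big).
$$
\end{proposition}

\begin{proof}
Write $y=y_t(u)$. The claim is trivial if $y$ is bounded below, so we assume that $y$ is smaller than a suitable constant. Let $s$ be the first time in $[1,\infty)$ at which the continuous function $G_\cdot(u)$ is at most $1$. By \eqref{var2} and Lemma \ref{lower},
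$$
G_s(u)\le P_sW(u)\le CG_s(u)\le C\eta(u)e^{-\lambda s}.
$$
Either $s=1$, or $G_s(u)=1$ and then $e^{-\lambda(t-s)}\le Cy$. In both cases $t\ge s+1$ and $e^{-\varepsilon(t-s)}\le C(y^\gamma+e^{-\varepsilon t})$. By the Markov property at time $s$ and \eqref{tv},
$$
\|P_t(u,\cdot)-y\,\nu\|_{TV}\le Ce^{-(\lambda+\varepsilon)(t-s)}P_sW(u)\le Cy\,e^{-\varepsilon(t-s)}.\qedhere
$$
\end{proof}

The next criterion is analogous to the one found by Rubin and Vere-Jones \cite{RV} for Galton--Watson processes.

\begin{theorem}\label{doa}
The measure $\nu$ attracts $\mu$ if and only if $\Lambda_\mu$ varies slowly. In that case $\PP_\mu(T_0>t)\sim e^{-\lambda t}\Lambda_\mu(e^{\lambda t})$.
\end{theorem}

\begin{proof}
Write $\Lambda=\Lambda_\mu$ and $z=e^{\lambda t}$. Then $\mu(y_t)=\Lambda(z)/z$ and $\Lambda(z)=\int_0^z\mu(\eta>w)\,dw$.

Suppose that $\Lambda$ varies slowly. For $0<\delta<1$,
$$
\mu(y_t^{1+\gamma})\le\delta^\gamma\mu(y_t)+\mu(\eta>\delta z)\le\delta^\gamma\mu(y_t)+\frac{\Lambda(\delta z)-\Lambda(\delta z/2)}{\delta z/2}=\big(\delta^\gamma+o(1)\big)\mu(y_t).
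$$
By Proposition \ref{unif}, $\|\mu P_t-\mu(y_t)\nu\|_{TV}=o(\mu(y_t))$. This gives the attraction and the equivalent.

Suppose conversely that $\nu$ attracts $\mu$. If $\eta(u)>Nz$, then $G_t(u)\ge cP_t\eta(u)\ge cN$. For large $N$, Chebyshev's inequality and \eqref{var2} then give $\PP_u(|Z_t|\ge cN/2)\ge1/2$. Hence, as $t\to\infty$,
$$
\mu(\eta>Nz)\le\big(2\nu(|\cdot|\ge cN/2)+o(1)\big)\,\PP_\mu(T_0>t).
$$
By Proposition \ref{unif}, $\PP_\mu(T_0>t)\le C\Lambda(z)/z\le C\Lambda(Nz)/z$. So
$$
\limsup_{w\to\infty}\frac{w\,\mu(\eta>w)}{\Lambda(w)}\le CN\,\nu(|\cdot|\ge cN/2).
$$
The right side tends to $0$ as $N\to\infty$. Thus $w\Lambda'(w)/\Lambda(w)\to0$, and $\Lambda$ varies slowly.
\end{proof}

We turn to uniqueness. We follow the idea of \cite{AGR,GRT}: a second {\it q.s.d.}\ would be sustained by very large populations, whose survivors are too scattered for the law of their shape to be stationary. Here the scattering comes from Lemma \ref{local} and positive correlations. For an integer $\ell\ge1$, set
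$$
J_\ell(u)=\iint_{\|x-y\|\ge\ell}u(x)u(y)\,dx\,dy .
$$
This function is translation invariant, and $J_\ell(u)\downarrow0$ as $\ell\to\infty$ for each $u\in E$.

\begin{lemma}\label{scatter}
There is $c>0$, independent of $\ell$, such that for each $\ell$ and all large $t$,
$$
\inf\big\{\PP_u(J_\ell(Z_t)\ge c):\ G_t(u)\ge1\big\}\ge c .
$$
\end{lemma}

\begin{proof}
Let $b=2^{-d-2}$ and $G_t(u)\ge1$. Tile $S$ by cubes of side $\ell$, and sort them into $2^d$ classes by the parities of their indices. Distinct cubes of one class are at distance at least $\ell$. Some class carries an expected mass of at least $4b$ at time $t$. For large $t$, independently of $u$, each cube carries an expected mass of at most $b$, by \eqref{dens}. So this class splits into two unions of cubes $B_1,B_2$ with $\E_u\ip{Z_t}{\one_{B_i}}\ge b$.

By \eqref{var2} and the Paley--Zygmund inequality, each event $\{\ip{Z_t}{\one_{B_i}}\ge b/2\}$ has probability at least $q=b/(4b+4C)$. By Corollary \ref{cor}(d), both occur with probability at least $q^2$. In that case $J_\ell(Z_t)\ge b^2/4$.
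\end{proof}

\begin{theorem}\label{uniq}
The measure $\nu$ is the only {\it q.s.d.}
\end{theorem}

\begin{proof}
Let $\pi$ be a {\it q.s.d.}, so that $\pi P_t=e^{-\alpha t}\pi$ for some $\alpha$. By Lemma \ref{scatter}, for each $\ell$ and large $t$,
$$
c\,\pi(G_t\ge1)\le\PP_\pi(J_\ell(Z_t)\ge c)=e^{-\alpha t}\,\pi(J_\ell\ge c).
$$
Letting $t\to\infty$ and then $\ell\to\infty$, we find $e^{\alpha t}\pi(G_t\ge1)\to0$. On $\{G_t<1\}$, \eqref{var2} and the Cauchy--Schwarz inequality give $G_t\le Cp_t$. So for every $N$,
$$
\pi(|\cdot|\wedge N)=e^{\alpha t}\,\E_\pi\big[|Z_t|\wedge N\big]\le Ne^{\alpha t}\pi(G_t\ge1)+C .
$$
Letting $t\to\infty$ and then $N\to\infty$ shows that $\pi(|\cdot|)<\infty$. Then $\Lambda_\pi$ has a finite positive limit, so $\nu$ attracts $\pi$ by Theorem \ref{doa}. As $\pi$ is a {\it q.s.d.}, $\pi=\nu$.
\end{proof}

Unlike the one-site diffusion, the population as a whole does not come down from infinity.

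\begin{proposition}\label{nocdi}
For every $t$, $\sup_up_t(u)=1$. Some initial laws are not attracted by $\nu$.
\end{proposition}

\begin{proof}
Start two types from $u$ and $v(\cdot-x)$. Compare the independent pair, with rates $\theta-g(z_i)$, to the pair with rates $\theta-g(z_1+z_2)$. On $\F_t$, the entropy of the first law with respect to the second is
$$
\frac12\sum_{i=1}^2\E\int_0^t\Big\langle Z_s^i,\big(g(Z_s^1+Z_s^2)-g(Z_s^i)\big)^2\Big\rangle\,ds,
$$
with $Z^1,Z^2$ independent. Realize $Z^2$ as the translate by $x$ of a fixed process. For $i=1$, the square tends to $0$ pointwise as $\|x\|\to\infty$, because states vanish at infinity. By (F1) and Corollary \ref{cor}(a), it is bounded in $L^2$ of the finite measure $Z_s^1(y)\,dy\,ds\,d\PP$. So this term tends to $0$, and by symmetry so does the other. Pinsker's inequality gives
$$
1-p_t\big(u+v(\cdot-x)\big)\longrightarrow\big(1-p_t(u)\big)\big(1-p_t(v)\big).
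$$
Iterating, we get $\sup p_t=1$.

By Proposition \ref{unif}, $\eta$ is therefore unbounded. Choose $u_n$ with $\eta(u_n)\ge2^n$, and let $\mu$ be proportional to $\sum_nn^{-2}\delta_{u_n}$. Then $\Lambda_\mu(2^n)\ge c\,2^n/n^2$, so $\Lambda_\mu$ does not vary slowly.
\end{proof}

\section{\bf Biological models}\label{sec:bio}

On $\Z^d$, \eqref{spde} describes colonies linked by migration, each following a generalized Feller diffusion. On $\R$ it describes a population spread along a linear habitat. A noise coefficient $\sqrt{\sigma Z}$ is reduced to ours by dividing $Z$ by $\sigma$. We first collect the general results.

\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) follows from Theorems \ref{gap} and \ref{yaglom}. Part (i) follows from (ii) and Theorem \ref{sharp}. Part (iii) combines Theorems \ref{doa} and \ref{uniq}, the bound $\eta(u)\le C|u|$, and Proposition \ref{nocdi}.
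\end{proof}

Both (H1) and (H2) hold for logistic growth, $g(z)=cz$, and more generally for $g(z)=cz^\alpha$ with $c,\alpha>0$. Saturating competition, such as $g(z)=cz/(1+z)$, satisfies (H1), so parts (i) and (ii) apply to it. The equation of Mueller and Tribe,
\begin{equation}\label{kpp}
\partial_tu=\partial_{xx}u+\theta u-u^2+\sqrt u\,\xi ,
\end{equation}
becomes \eqref{spde} with $g(z)=z/\sqrt2$ after the change of variables $Z(x)=\sqrt2\,u(\sqrt2\,x)$.

\begin{corollary}
Let $\theta_c\in(0,\infty)$ be the critical value of \eqref{kpp}. For every $\theta<\theta_c$, the survival probability from a nonzero state of $E$ is asymptotic to a positive constant times $e^{-\lambda(\theta)t}$, with $0<\lambda(\theta)\le\theta_c-\theta$. Up to translations, there is exactly one {\it q.s.d.}\ for $\theta<\theta_c$, and none for $\theta\ge\theta_c$.
\end{corollary}

\begin{remark}
The monotonicity of $g$ is essential in Corollary \ref{cor}(b). So Allee effects, which \cite{CCLMMS} allows at a single site, are not covered. We have not treated uniqueness without (H2). The absence of a {\it q.s.d.}\ at $\theta_c$ was proved without deciding whether the critical process can survive. \hfill$\diamondsuit$
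\end{remark}

\appendix
\section{\bf Proof of Lemma \ref{sign}}

Expectations are taken under $\B_u$. By continuity, $\sup_s|Y_s|\le C(1+\sup_{s\le t}|Z_s|)$, which is square integrable. Fix $T>0$ and a test function $\psi\ge0$. On $[0,T\wedge t]$, the process $N_s=\ip{Z_s}{\Pi_{T-s}\psi}$ is a continuous martingale with moments of all orders, and
$$
[Y,N]_s=\int_0^s\ip{Z_r}{\varphi_r\,\Pi_{T-r}\psi}\,dr .
$$
We show that this bracket is nondecreasing.

Let $\sigma$ be a stopping time up to which the bracket of $Y$, and the variation of its finite variation part, are bounded. Let $a<b\le T\wedge t$ and $B\in\F_a$. Let $(s_i)$ be a partition of $[a,b]$, and denote increments over $[s_i,s_{i+1}]$ by $\Delta_i$.

Given $\F_{s_i}$, (F2) shows that $Y_{s_{i+1}}$ and $N_{s_{i+1}}$ are square integrable increasing functions of a Poisson process. By the Harris inequality \cite[Theorem 20.4]{LP}, such functions are nonnegatively correlated. Since $N$ is a martingale, this means $\E[\Delta_iY\Delta_iN\mid\F_{s_i}]\ge0$. Therefore
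$$
\E\Big[\one_B\sum_i\one_{\{\sigma>s_i\}}\Delta_iY\,\Delta_iN\Big]\ge0 .
$$
The sum differs from $\sum_i\Delta_iY^\sigma\Delta_iN$ in at most one term. The difference is at most $2\sup_s|Y_s|\max_i|\Delta_iN|$, which tends to $0$ in $L^1$ with the mesh. The latter sum converges in $L^1$ to $[Y,N]_{b\wedge\sigma}-[Y,N]_{a\wedge\sigma}$. So the continuous finite variation process $[Y,N]^\sigma$ is a submartingale, and hence is nondecreasing. Letting $\sigma$ increase proves the claim.

It follows that a.s., for almost every $r<t$, we have $\ip{Z_r}{|\varphi_r|}<\infty$ and
$$
\ip{Z_r}{\varphi_r\,\Pi_{T-r}\psi}\ge0
$$
for all rational $T>r$ and all $\psi$ in a fixed countable set. Choose this set uniformly dense among the nonnegative continuous functions vanishing at infinity. Letting $T\downarrow r$ shows that the measure $\varphi_rZ_r\,dx$ is nonnegative. \hfill$\square$

\end{document}
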